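# Hypothesis stability of empirical risk minimization beyond Donsker classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypothesis stability is the usual condition behind guarantees for cross-validation and conformal prediction. Whether empirical risk minimization (ERM) satisfies it whenever the uniform law of large numbers holds was asked in the early 2000s. Caponnetto and Rakhlin (2006) answered the question for Donsker classes.

We answer it in full. For any class of integrable nonnegative losses, any distribution and any tie-breaking rule, the instability of ERM is at most four times its expected generalization gap, taken at the worse of the two sample sizes involved. Adding $m$ observations costs only a factor of order $\sqrt m$. A bounded class is uniform Glivenko–Cantelli if and only if ERM is hypothesis stable uniformly over its subclasses and all distributions.

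We also give a sharp bound on the diameter of the set of almost-minimizers in terms of the Rademacher complexity. As an application, the worst-case mean squared error of $k$-fold cross-validation for ERM over classes of VC dimension $d\le k$ has exact order $\sqrt{kd}/n$.

## 1 Introduction

### 1.1 Background

An algorithm is hypothesis stable if one additional training observation has little effect on its loss at an independent test point. The notion goes back to Rogers and Wagner (1978) and Devroye and Wagner (1979). It implies that the leave-one-out estimate is accurate (cf. Bousquet and Elisseeff, 2002). Conditions of this type also underlie the training conditional guarantees for the Jackknife and conformal prediction (cf. Liang and Barber, 2025; Amann et al., 2025; Amann, 2025).

For ERM there is an apparent obstacle. Two distant hypotheses may have almost the same training error, so that a single observation decides between them. Kearns and Ron (1999), Kutin and Niyogi (2002) and Mukherjee et al. (2006) therefore covered ERM by weaker notions. These either evaluate the loss at the added observation itself or compare only expected losses.

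This work left open whether ERM over a uniform Glivenko–Cantelli class is hypothesis stable (cf. Poggio, 2004; Rakhlin et al., 2005; Mukherjee et al., 2006). Caponnetto and Rakhlin (2006) proved stability for Donsker classes by passing to the limiting Gaussian process. Such a limit does not exist for many learnable classes, for instance the Lipschitz functions on a cube of dimension at least three. Kur et al. (2023) reached non-Donsker classes in the special case of least squares regression over a convex class.

### 1.2 Contributions

Our first result bounds the instability of any exact or approximate ERM by its generalization gap (cf. Theorem 3.1). It needs no convexity, smoothness, entropy or margin condition. It settles the question above, and together with a converse it characterizes the uniform Glivenko–Cantelli classes (cf. Theorem 3.3).

Secondly, we control all almost-minimizers at once (cf. Theorem 4.1). This extends the theorem of Caponnetto and Rakhlin to every bounded Glivenko–Cantelli class. The bound is non-asymptotic and optimal up to a constant (cf. Proposition 4.3).

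Thirdly, we determine the worst-case accuracy of cross-validation for ERM over VC classes (cf. Theorem 5.2). This matches the lower bound of Nachum et al. (2026) and identifies its dependence on the dimension.

The approach resembles the analysis of full conformal prediction by Amann (2025). There, a score computed from the training data is compared, by exchangeability, with the score computed after the test point has been added. Stability is the assumption that makes the two agree. Our comparison runs in reverse. Our score is the excess training loss of a hypothesis. Exchangeability controls its expected value on the augmented data, and stability comes out as the conclusion. For cross-validation we use Amann's argument: a second moment bound for threshold indicators is integrated over the threshold, which bounds the Lévy gauge.

### 1.3 Organization of the paper

Section 2 fixes the setting. Sections 3, 4 and 5 treat stability, almost-minimizers and cross-validation. Section 6 relates the results to earlier work. Appendix A contains three auxiliary lemmas and Appendix B the proofs.

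### 1.4 Notation

We write $Pf=\int f\,dP$ and $\|\cdot\|_p$ for the norm of $L_p(P)$. The $L_2(P)$-diameter of a set of functions is denoted by $\operatorname{diam}$. The concatenation of two samples $T$ and $B$ is $TB$. The letters $c,C$ denote positive absolute constants whose values may change, and $a\asymp b$ means $cb\le a\le Cb$.

## 2 Setting

### 2.1 The data

Let $z_1,z_2,\dots$ be i.i.d. with distribution $P$. Let $\mathcal T_n=(z_1,\dots,z_n)$, and let $P_n$ be its empirical distribution. We identify a hypothesis with its loss function, so that $\mathcal F$ is a class of nonnegative $P$-integrable functions. We call $\mathcal F$ *bounded* if its members take values in $[0,1]$. All suprema and selections are assumed measurable, as is the case for countable classes.

For a finite sample $T$ put
$$S(f,T)=\sum_{z\in T}f(z),\qquad \Phi(T)=\inf_{f\in\mathcal F}S(f,T),\qquad e(f,T)=S(f,T)-\Phi(T)\ge0 .$$
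We call $e(f,T)$ the *excess* of $f$ on $T$, and write $\phi_n=\mathbb E\,\Phi(\mathcal T_n)$.

An algorithm maps samples to elements of $\mathcal F$, and $\hat f_n$ is its output on $\mathcal T_n$. It is an *ERM* if its output always has excess zero. It is *symmetric* if it ignores the order of the sample. We describe an algorithm by
$$\varepsilon_n=\mathbb E\,e(\hat f_n,\mathcal T_n),\qquad \gamma_n=\mathbb E\,P\hat f_n-\frac{\phi_n}{n}=\mathbb E\,(P-P_n)\hat f_n+\frac{\varepsilon_n}{n},$$
both assumed finite. Since $\phi_n/n\le\inf_fPf$, we have $\gamma_n\ge0$. For an ERM, $\gamma_n$ is the expected generalization gap.

For a bounded class, and i.i.d. random signs $\sigma_i$ independent of the data, let
$$\Delta_n=\sup_{f\in\mathcal F}|P_nf-Pf|,\qquad r_n=\mathbb E\sup_{f\in\mathcal F}\Big|\frac1n\sum_{i=1}^n\sigma_if(z_i)\Big| .$$
The class is *Glivenko–Cantelli* if $\mathbb E\Delta_n\to0$, and *uniform Glivenko–Cantelli* if this holds uniformly in $P$. We use the following standard facts (cf. van der Vaart and Wellner, 1996):

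- $\mathbb E\Delta_n\le2r_n$ and $r_n\le2\mathbb E\Delta_n+n^{-1/2}$.
- $r_n=O(n^{-1/2})$ for a bounded Donsker class.
- $\mathbb E\Delta_n^2\le Cd/n$ for the 0–1 losses of classifiers with VC dimension at most $d$, where $d\ge1$.

### 2.2 The goal

Our *first goal* is to bound
$$\beta_{n,m}=\mathbb E\,\|\hat f_{n+m}-\hat f_n\|_1 .$$
The algorithm is *hypothesis stable* if $\beta_{n,1}\to0$.

Our *second goal* is to bound the diameter of the set of almost-minimizers
$$M_t=\{f\in\mathcal F:\ e(f,\mathcal T_n)\le t\}.$$
The tolerance $t$ refers to the sum of the losses. It corresponds to the tolerance $t/n$ for their average.

## 3 Stability of empirical risk minimization

**Theorem 3.1 (Generalization implies hypothesis stability).** *For every class, distribution and algorithm,*
$$\beta_{n,1}\le3\gamma_n+\gamma_{n+1}+2\varepsilon_n+2\varepsilon_{n+1}.\tag{1}$$
*Furthermore, for $m\ge1$, $\gamma=\max(\gamma_n,\gamma_{n+m})$ and $\varepsilon=\max(\varepsilon_n,\varepsilon_{n+m})$,*
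$$\beta_{n,m}\le32\sqrt{m\gamma^2+\varepsilon\gamma}.\tag{2}$$

In outline, the argument is as follows. Augmenting the data by $l$ test points raises the excess of an ERM by at most $l\gamma_n$ on average. However, the total losses of two hypotheses at distance $\delta$ differ on these points by at least order $\sqrt l\,\delta$ on average. As excesses are nonnegative, two distant hypotheses cannot both keep a small one.

**Corollary 3.2 (Stability without the Donsker property).** *Let $\mathcal F$ be bounded.*

*(i) If $\mathcal F$ is Glivenko–Cantelli, every algorithm with $\sup_n\varepsilon_n<\infty$ is hypothesis stable.*

*(ii) If an ERM is uniformly consistent, that is, $\sup_P(\mathbb E\,P\hat f_n-\inf_fPf)\to0$, then $\sup_P\beta_{n,1}\to0$.*

*(iii) For the 0–1 loss and VC dimension at most $d$, every ERM satisfies $\beta_{n,m}\le C\sqrt{md/n}$.*

Part (ii) assumes no uniform law of large numbers. It shows that hypothesis stability is necessary for the uniform consistency of ERM. The rate in (iii) is optimal (cf. Remark 5.3).

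If stability is required on all subclasses, a converse holds as well.

**Theorem 3.3 (Characterization).** *For a bounded class $\mathcal F$ the following statements are equivalent:*

*(a) $\mathcal F$ is uniform Glivenko–Cantelli.*

*(b) $\sup\beta_{n,1}\to0$, where the supremum is over all distributions, all subclasses $\mathcal G\subseteq\mathcal F$ and all ERMs over $\mathcal G$.*

**Example 3.4.** Let $(x,y)$ be uniform on $[0,1]\times\{0,1\}$, and consider the classifiers that are constant outside a finite set. All have risk $1/2$, so every algorithm is consistent for this distribution. The ERM that memorizes the sample and predicts $n\bmod2$ elsewhere has $\beta_{n,1}=1$. Hence consistency for a single distribution does not imply stability. The ERM that predicts $0$ elsewhere has $\beta_{n,1}=0$ and $\gamma_n=1/2$. Hence stability of a single ERM does not imply generalization.

## 4 Almost-minimizers

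Theorem 3.1 concerns the outputs of one algorithm. The next result applies to all almost-minimizers simultaneously.

**Theorem 4.1 (Diameter of the almost-minimizers).** *For every bounded class, every $t\ge1$ and every $\delta>0$,*
$$\mathbb P(\operatorname{diam}M_t>\delta)\le10^4\,\frac{t\,r_n}{\delta^2}.$$

**Corollary 4.2.** *Let $\mathcal F$ be bounded.*

*(i) If $\mathcal F$ is Glivenko–Cantelli and $n\xi_nr_n\to0$, then $\operatorname{diam}M_{n\xi_n}\to0$ in probability.*

*(ii) Consider all exact minimizers for all samples obtained from $\mathcal T_n$ by altering at most $m\ge1$ observations. Their diameter exceeds $\delta$ with probability at most $2\cdot10^4\,m\,r_n/\delta^2$.*

For a Donsker class, part (i) covers every $\xi_n=o(n^{-1/2})$, which is the theorem of Caponnetto and Rakhlin (2006). In general, ERM withstands $o(1/r_n)$ adversarial changes by part (ii), and $o(1/r_n^2)$ random additions by Theorem 3.1.

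**Proposition 4.3 (Optimality).** *For every integer $1\le d\le n/1000$ and every $\delta\in(0,1]$ there are a distribution and a bounded class with $r_n\le2\delta\sqrt{d/n}$ such that*
$$\mathbb P(\operatorname{diam}M_t>\delta/2)\ge c\min\Big(1,\frac t\delta\sqrt{\frac dn}\Big)\ge c\min\Big(1,\frac{t\,r_n}{2\delta^2}\Big)\quad\text{for all }t\ge1 .$$

## 5 Cross-validation

Let $\mathcal F$ be bounded and the algorithm symmetric. Let $n=km$ with $k\ge2$, and split $\mathcal T_n$ into folds $A_1,\dots,A_k$ of size $m$. Denote by $g_j$ the output on the data without $A_j$, and put
$$\hat F(u)=\frac1n\sum_{j=1}^k\sum_{z\in A_j}\mathbf 1\{g_j(z)\le u\},\qquad \bar F(u)=\frac1k\sum_{j=1}^kP(g_j\le u).$$
The mean of $\hat F$ is the cross-validation estimate $\mathrm{CV}$. The mean of $\bar F$ is the fold-averaged risk $\bar R=k^{-1}\sum_jPg_j$.

The Lévy gauge of Amann et al. (2025) between two distribution functions is
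$$\mathcal L_\delta(F,G)=\sup_{u\in\mathbb R}\max\{F(u)-G(u+\delta),\,G(u)-F(u+\delta)\}.$$
It compares all quantiles at once, up to the tolerance $\delta$.

**Proposition 5.1.** *Let $k\ge3$ and $\delta>0$. Then both $\mathbb E(\mathrm{CV}-\bar R)^2$ and $\delta\,\mathbb E\,\mathcal L_\delta(\hat F,\bar F)^2$ are at most*
$$\frac1{4n}+\frac{\beta_{n-2m,m}}m .$$
*For an ERM, this is at most $\frac1{4n}+32\max(\gamma_{n-2m},\gamma_{n-m})/\sqrt m$.*

The square root in (2) is essential here, and it leads to the exact rate.

**Theorem 5.2 (Worst-case error of cross-validation).** *Consider the 0–1 loss and let $d\ge1$. Take suprema over all classes of VC dimension at most $d$, all distributions and all symmetric ERMs. Then*
$$\sup\mathbb E(\mathrm{CV}-\bar R)^2\asymp\frac{\sqrt{k\min(k,d)}}n,$$
*and for $k\ge d$ also*
$$\sup\mathbb E(\mathrm{CV}-P\hat f_n)^2\asymp\frac{\sqrt{kd}}n .$$
*For given $n,k,d$, there is one class and one distribution on which the lower bounds hold for every ERM.*

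A single hold-out fold has mean squared error of order $k/n$ in the worst case. Averaging over the folds therefore improves the worst-case order exactly when $k$ is large compared with $d$.

**Remark 5.3.** Let $k\ge Cd$ with $C$ sufficiently large. On the class from Theorem 5.2, Proposition 5.1 forces every symmetric ERM to satisfy
$$\beta_{n-2m,m}\ge m\Big(\frac{c\sqrt{kd}}n-\frac1{4n}\Big)\ge \frac c2\sqrt{\frac{md}n}.$$
Thus Corollary 3.2(iii) and the term $\sqrt m\,\gamma$ in (2) are optimal up to constants.

## 6 Discussion

### 6.1 Conformal prediction

Take the loss of a symmetric ERM at the test point as conformity score. The stability assumption of Amann (2025) then asks that $|\hat f_n(z_{n+1})-\hat f_{n-1}(z_{n+1})|\to0$ in probability. By (1), this holds whenever the generalization gap vanishes. For these scores, the assumption follows from generalization and need not be checked separately.

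### 6.2 Comparison with the literature

Kutin and Niyogi (2002) and Rubinstein and Simma (2012) study ERM over finite classes, where several risk minimizers lead to the rate $n^{-1/2}$. Caponnetto and Rakhlin (2006) treat Donsker classes, and obtain a polynomial rate under additional entropy and strong approximation assumptions. For VC classes, stability itself thus follows from their work, and our contribution is the optimal rate.

Kur et al. (2023) bound the diameter of almost-minimizers for least squares over a convex class that contains the regression function. By exploiting curvature they can allow larger tolerances in that model, so neither result contains the other.

Mukherjee et al. (2006) and Shalev-Shwartz et al. (2010) characterize consistency of ERM through the change of the loss at the perturbed observation. Theorem 3.1 transfers such control to an independent test point. The resampling step in the proof of Corollary 3.2(ii) is taken from Shalev-Shwartz et al.

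Our bounds have analogues in three special situations: the square root law for the noise sensitivity of weighted majorities (Peres, 2004), the number of leader changes among independent random walks (Devroye et al., 2013), and anti-concentration of Gaussian maxima (Chernozhukov et al., 2015).

Kearns and Ron (1999) and Anthony and Holden (1998) compare cross-validation with the training error. For $k=n$, the upper bound in Theorem 5.2 essentially follows from the argument of Kearns and Ron. Nachum et al. (2026) prove the lower bound $\sqrt k/n$ and ask that general bounds be tight for the majority algorithm. Theorem 5.2 meets this requirement. The covariance calculation behind Proposition 5.1 is of the type used by Rogers and Wagner (1978), Kumar et al. (2013) and Bayle et al. (2020). Its integration over thresholds follows Amann (2025).

## 7 Summary

Every ERM that generalizes is hypothesis stable, with instability bounded by a constant multiple of its generalization gap. For bounded classes, uniform stability over subclasses and distributions is equivalent to the uniform Glivenko–Cantelli property. The same augmentation argument gives an optimal bound on the diameter of the almost-minimizers and leads to the exact worst-case error of cross-validation. The results concern global minimizers and almost-minimizers. They make no claim about local minimizers of a non-convex training error.

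## A Auxiliary results

The first lemma compares the excess on the training data with the excess on the augmented data.

**Lemma A.1 (Augmentation).** *Let $B$ consist of $l$ i.i.d. observations from $P$, independent of $\mathcal T_n$. For every algorithm,*
$$\mathbb E\,e(\hat f_n,\mathcal T_nB)\le\varepsilon_n+l\gamma_n .$$

*Proof.* For every $f$ and $j\ge1$,
$$S(f,\mathcal T_{j+1})=\frac1j\sum_{i=1}^{j+1}S(f,\mathcal T_{j+1}\setminus z_i)\ge\frac1j\sum_{i=1}^{j+1}\Phi(\mathcal T_{j+1}\setminus z_i).$$
Take the infimum over $f$, then expectations. By exchangeability, $\phi_{j+1}/(j+1)\ge\phi_j/j$. Hence $\phi_{n+l}-\phi_n\ge l\phi_n/n$. Moreover,
$$e(\hat f_n,\mathcal T_nB)-e(\hat f_n,\mathcal T_n)=S(\hat f_n,B)-\Phi(\mathcal T_nB)+\Phi(\mathcal T_n).$$
The right-hand side has expectation $l\,\mathbb E P\hat f_n-(\phi_{n+l}-\phi_n)\le l\gamma_n$. ∎

The second lemma is a standard type of lower bound for sums. We will repeatedly use the following consequence of Hölder's inequality:
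$$\mathbb E|X|\ge(\mathbb EX^2)^{3/2}/(\mathbb EX^4)^{1/2}.\tag{3}$$

**Lemma A.2.** *Let $h_1,\dots,h_l$ be i.i.d. and integrable, and let $W=\sum_jh_j$.*

*(a) $\mathbb E|W|\ge\frac14\sqrt l\,\mathbb E|h_1|$.*

*(b) If $|h_1|\le1$ and $v=l\,\mathbb Eh_1^2$, then $\mathbb E|W|\ge\frac14\min(v,\sqrt v)$.*

*Proof.* Put $\mu=\mathbb Eh_1$.

(a) Let $(h_j')$ be an independent copy of $(h_j)$. The differences $h_j-h_j'$ are symmetric. Khintchine's inequality with constant $2^{-1/2}$ (Szarek, 1976), followed by the Cauchy–Schwarz and Jensen inequalities, gives
$$2\,\mathbb E|W|\ge\mathbb E\Big|\sum_j(h_j-h_j')\Big|\ge\frac1{\sqrt2}\,\mathbb E\Big(\sum_j(h_j-h_j')^2\Big)^{1/2}\ge\sqrt{l/2}\;\mathbb E|h_1-\mu| .$$
Also $\mathbb E|W|\ge\sqrt l\,|\mu|$. Hence $\sqrt l\,\mathbb E|h_1|\le(1+2\sqrt2)\,\mathbb E|W|$.

(b) Let $w=\mathbb EW^2$, so that $w\ge v$ and $w\ge l^2\mu^2$. We may assume $w>0$. Expanding the fourth power and using $|h_1|\le1$,
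$$\mathbb EW^4\le v+4vl|\mu|+3v^2+6vl^2\mu^2+l^4\mu^4\le w+4w^{3/2}+10w^2\le3w+12w^2 .$$
By (3), $\mathbb E|W|\ge w/\sqrt{3+12w}\ge\frac14\min(w,\sqrt w)$. ∎

The last lemma provides the near-ties needed for the lower bounds.

**Lemma A.3.** *For every integer $1\le d\le n/1000$ there is an integer $2\le N\le2^d$ with the following property. Let $S_{(1)}\le S_{(2)}$ be the two smallest of $N$ independent $\mathrm{Bin}(n,1/2)$ variables. For every integer $0\le\tau\le\sqrt{n/d}$, the event*
$$E_\tau=\big\{n/2-3\sqrt{nd}\le S_{(1)}\le S_{(2)}\le n/2,\quad S_{(2)}-S_{(1)}\le\tau\big\}$$
*has probability at least $c(\tau+1)\sqrt{d/n}$.*

*Proof.* Let $b$ be the binomial mass function and put
$$q=\Big\lfloor \frac n2-\frac{\sqrt{nd}}4\Big\rfloor,\qquad w=\lfloor\sqrt{n/d}\rfloor,\qquad J=\{q-w,\dots,q\},\qquad p=\sum_{s\le q}b(s).$$
Then $p\le1/2$ and $J\subseteq[n/2-3\sqrt{nd},\,n/2]$.

The ratio $b(s-1)/b(s)=s/(n-s+1)$ is at most $1-\frac12\sqrt{d/n}$ for $s\le q$. Summing a geometric series gives $b(q)\ge\frac p2\sqrt{d/n}$. For $s\in J$, the ratio is at least $1-14\sqrt{d/n}\ge1/2$. Therefore
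$$b(s)\ge e^{-28}b(q)\ge cp\sqrt{d/n}\qquad\text{for all }s\in J.\tag{4}$$

The entropy lower bound for binomial coefficients yields
$$b(q)\ge(2n)^{-1/2}\exp\{-4(n/2-q)^2/n\}\ge c\,n^{-1/2}e^{-d/2}.$$
Summing the first inequality of (4) over $J$ gives $p\ge c\,d^{-1/2}e^{-d/2}\ge c\,2^{-d}$. Choose $N=\min(2^d,\lceil1/p\rceil)$. Then $N\ge2$, $Np\ge c$ and $(1-p)^{N-2}\ge1/4$.

For each pair of indices, consider the event that these two variables lie in $J$ and differ by at most $\tau$, while all others exceed $q$. These events are disjoint and contained in $E_\tau$. At least $(w+1)(\tau+1)$ pairs in $J^2$ differ by at most $\tau$. By (4),
$$\mathbb P(E_\tau)\ge\binom N2(w+1)(\tau+1)\,\frac{c\,p^2d}{n}\ge c(\tau+1)\sqrt{d/n}.\qquad∎$$

## B Proofs

### B.1 Proofs for Section 3

*Proof of Theorem 3.1.* Write $f=\hat f_n$, $g=\hat f_{n+m}$ and $T=\mathcal T_{n+m}$. Let $B$ consist of $l$ further independent observations. The terms involving $\Phi$ cancel in the identity
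$$S(f,B)-S(g,B)=e(f,TB)-e(g,TB)-e(f,T)+e(g,T).$$
All four excesses are nonnegative. By Lemma A.1 and the definition of $\varepsilon_{n+m}$, their expectations are at most
$$\varepsilon_n+(m+l)\gamma_n,\qquad\varepsilon_{n+m}+l\gamma_{n+m},\qquad\varepsilon_n+m\gamma_n,\qquad\varepsilon_{n+m},$$
respectively. Hence
$$\mathbb E|S(f,B)-S(g,B)|\le(2m+l)\gamma_n+l\gamma_{n+m}+2\varepsilon_n+2\varepsilon_{n+m}.\tag{5}$$
For $m=l=1$ the left-hand side equals $\beta_{n,1}$, which proves (1).

In general, apply Lemma A.2(a) conditionally on $T$. The left-hand side of (5) is then at least $\frac14\sqrt l\,\beta_{n,m}$, so that
$$\beta_{n,m}\le\frac4{\sqrt l}\,\big(2(m+l)\gamma+4\varepsilon\big).$$
If $\gamma=0$, let $l\to\infty$. Otherwise take $l=\max(m,\lceil\varepsilon/\gamma\rceil)$. The bound is then at most $32\sqrt l\,\gamma$, and $l\le m+\varepsilon/\gamma$. This proves (2). ∎

*Proof of Corollary 3.2.* Parts (i) and (iii) follow from (2) and $\gamma_n\le\mathbb E\Delta_n+\varepsilon_n/n$.

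For (ii), let $a_j=\sup_P(\mathbb E P\hat f_j-\inf_fPf)$ and fix $j\le n$. Draw $j$ indices independently and uniformly from $\{1,\dots,n\}$. Let $g$ be the output of the algorithm on the corresponding observations.

Given $\mathcal T_n$, these observations are an i.i.d. sample from $P_n$. Thus $\mathbb E P_ng\le\phi_n/n+a_j$. Given the indices, $g$ is independent of at least $n-j$ of the observations. Thus $\mathbb E P_ng\ge(1-j/n)\inf_fPf\ge\inf_fPf-j/n$.

Together these give $\gamma_n\le a_n+a_j+j/n$ for every $P$. Take $j=\lfloor\sqrt n\rfloor$ and apply (1). ∎

*Proof of Theorem 3.3.* Every ERM over a subclass has $\gamma_n\le\mathbb E\Delta_n$, where $\Delta_n$ refers to $\mathcal F$. Hence (a) implies (b) by (1).

Suppose that (a) fails. By the fat-shattering characterization of Alon et al. (1997), there is an $\alpha\in(0,1/2]$ with the following property. For every $N$ there are $N$ points, which we identify with $1,\dots,N$, and levels $s(1),\dots,s(N)\in[0,1]$. For every $U\subseteq\{1,\dots,N\}$ there is an $f_U\in\mathcal F$ with
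$$f_U\le s-\alpha\ \text{ on }U,\qquad f_U\ge s+\alpha\ \text{ on }\{1,\dots,N\}\setminus U.$$

Fix $n$, put $\rho=\alpha/6$, and let $P$ be uniform on the $N$ points. Let $I$ range over the nonempty sets of at most $n+1$ points. There are at most $N^{n+1}$ of them. For each $I$, independently draw a set $V_I$ that contains each point independently with probability $\rho$.

By Hoeffding's inequality and a union bound, for $N$ large there is an outcome with $|V_I|\le2\rho N$ for all $I$ and $|V_I\triangle V_{I'}|\ge\rho N$ for all $I\ne I'$. We may also assume $N\ge4(n+1)/\rho$. The sets $U_I=I\cup V_I$ then satisfy
$$|U_I|\le3\rho N,\qquad|U_I\triangle U_{I'}|\ge\rho N/2\quad(I\ne I').$$

Let $\mathcal G$ be the finite class of all $f_{U_I}$. Distinct members have $L_1(P)$-distance at least $\alpha\rho$. Every member $f$ satisfies $Pf-Ps\ge\alpha(1-3\rho)-3\rho\ge0$.

Take any symmetric ERM over $\mathcal G$. Then $\mathbb E\hat f_n(z_{n+1})\ge Ps$. Comparing with $f_{U_I}$ for $I=\{z_1,\dots,z_{n+1}\}$ gives $P_{n+1}\hat f_{n+1}\le P_{n+1}s-\alpha$. By symmetry, $\mathbb E\hat f_{n+1}(z_{n+1})\le Ps-\alpha$. As the losses lie in $[0,1]$, we obtain $\mathbb P(\hat f_n\ne\hat f_{n+1})\ge\alpha$. Therefore $\beta_{n,1}\ge\alpha^2\rho=\alpha^3/6$. Since $n$ was arbitrary, (b) fails. ∎

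### B.2 Proofs for Section 4

*Proof of Theorem 4.1.* We may assume $\delta<\operatorname{diam}\mathcal F\le1$. Put $l=\lceil(48t/\delta)^2\rceil$, so that $l\le(49t/\delta)^2$.

Suppose first that $l>n$. Pick $f,g\in\mathcal F$ with $\|f-g\|_2>\delta$, and apply Lemma A.2(b) to the variables $\sigma_i(f-g)(z_i)$. This gives
$$r_n\ge\frac18\min\Big(\delta^2,\frac\delta{\sqrt n}\Big)\ge\frac{\delta^2}{392\,t},$$
and the claim is trivial.

Now let $l\le n$. Fix $\eta\in(0,1]$ and an algorithm whose excess is always at most $\eta$. Let $B$ consist of $l$ independent test points, and define
$$G=\mathbb E[e(\hat f_n,\mathcal T_nB)\mid\mathcal T_n]\ge0 .$$
Lemma A.1 gives $\mathbb EG\le\eta+l(2r_n+\eta/n)\le2\eta+2lr_n$.

Fix training data with $\operatorname{diam}M_t>\delta$. Then some $g\in M_t$ satisfies $\|\hat f_n-g\|_2>\delta/2$. Put $Y=S(\hat f_n,B)-S(g,B)$, and let $\mathbb E_B$ denote the expectation over $B$. Since $S(\hat f_n,\mathcal T_n)-S(g,\mathcal T_n)\ge-t$, we have $e(\hat f_n,\mathcal T_nB)\ge\max(Y,0)-t$. Consequently,
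$$G\ge\tfrac12\mathbb E_B|Y|+\tfrac12\mathbb E_BY-t .$$
We have $l\|\hat f_n-g\|_2^2\ge(24t)^2$, so Lemma A.2(b) gives $\mathbb E_B|Y|\ge6t$. Furthermore,
$$\mathbb E_BY=l(P\hat f_n-Pg)\ge-l(2\Delta_n+t/n)\ge-2l\Delta_n-t .$$
Hence $G+l\Delta_n\ge t$ whenever $\operatorname{diam}M_t>\delta$. Markov's inequality yields
$$\mathbb P(\operatorname{diam}M_t>\delta)\le\frac{2\eta+4lr_n}t .$$
Let $\eta\to0$ and use $4\cdot49^2\le10^4$. ∎

*Proof of Corollary 4.2.* For (i), note that $r_n\to0$ and apply Theorem 4.1 with $t=\max(1,n\xi_n)$. For (ii), altering $m$ observations changes each difference $S(f,\cdot)-S(g,\cdot)$ by at most $2m$. Thus all the minimizers in question belong to $M_{2m}$. ∎

*Proof of Proposition 4.3.* Take $N$ from Lemma A.3. Let $P$ be uniform on $\{0,1\}^N$, and let $\mathcal F$ consist of the $N$ coordinate functions multiplied by $\delta$. The maximal inequality for finite classes gives $r_n\le\delta\sqrt{2\log(2N)/n}\le2\delta\sqrt{d/n}$.

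The training losses are $\delta$ times independent $\mathrm{Bin}(n,1/2)$ variables. Distinct members of $\mathcal F$ have $L_2(P)$-distance $\delta/\sqrt2$. With $\tau=\lfloor\min(t/\delta,\sqrt{n/d})\rfloor$, the set $M_t$ contains two members on the event $E_\tau$. The claim follows from Lemma A.3. ∎

### B.3 Proofs for Section 5

*Proof of Proposition 5.1.* Fix $u$. For a function $f$, put
$$\xi_j(f)=\frac1m\sum_{z\in A_j}\mathbf 1\{f(z)\le u\}-P(f\le u).$$
Then $\hat F(u)-\bar F(u)=k^{-1}\sum_j\xi_j(g_j)$ and $\mathbb E\xi_j(g_j)^2\le1/(4m)$.

Let $i\ne j$, and let $g$ be the output on the data without $A_i$ and $A_j$. The variable $\xi_i(g)$ does not depend on $A_j$. Both $\xi_j(g_j)$ and $\xi_j(g)$ have mean zero given all other folds. The same holds with $i$ and $j$ exchanged. Therefore
$$\mathbb E\,\xi_i(g_i)\xi_j(g_j)=\mathbb E\big[(\xi_i(g_i)-\xi_i(g))(\xi_j(g_j)-\xi_j(g))\big]\le\frac1m\,\mathbb E\,P\big|\mathbf 1\{g_i\le u\}-\mathbf 1\{g\le u\}\big| .$$
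The inequality uses Cauchy–Schwarz, symmetry, and the independence of $A_i$ from $(g_i,g)$.

The integral of the last expression over $u$ is $m^{-1}\mathbb E\|g_i-g\|_1=\beta_{n-2m,m}/m$. Since $\hat F=\bar F$ outside $[0,1)$, we conclude that
$$\mathbb E\int_{\mathbb R}(\hat F-\bar F)^2\,du\le\frac1{4n}+\frac{\beta_{n-2m,m}}m .$$

The integral dominates $(\mathrm{CV}-\bar R)^2=\big(\int_0^1(\hat F-\bar F)\,du\big)^2$. It also dominates $\delta\mathcal L_\delta(\hat F,\bar F)^2$. Indeed, if $\hat F(u)-\bar F(u+\delta)=a>0$, then $\hat F-\bar F\ge a$ on $[u,u+\delta]$, and likewise with the roles exchanged. The statement for an ERM follows from (2). ∎

*Proof of Theorem 5.2.* We start with the upper bounds. Jensen's inequality gives $\mathbb E(\mathrm{CV}-\bar R)^2\le1/(4m)=k/(4n)$, which suffices if $k\le\max(d,2)$. For larger $k$ we have $n-2m\ge n/3$. Proposition 5.1 then gives
$$\mathbb E(\mathrm{CV}-\bar R)^2\le\frac1{4n}+C\sqrt{\frac d{nm}}\le C\frac{\sqrt{kd}}n .$$
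The risk of an ERM trained on $j$ observations lies within $2\Delta_j$ of $\inf_fPf$. Hence $\mathbb E(\bar R-P\hat f_n)^2\le Cd/n$, which is at most $C\sqrt{kd}/n$ for $k\ge d$.

In our examples for the lower bounds every hypothesis has risk $1/2$, so that $\bar R=P\hat f_n=1/2$. Put $K=384^2$. If $k<K$, a single classifier with risk $1/2$ has mean squared error $1/(4n)$, which suffices.

Now let $k\ge K$ and $d'=\min(d,\lfloor k/K\rfloor)$, so that $d'\ge c\min(k,d)$ and $d'\le n/1000$. Take $N$ from Lemma A.3 applied with $d'$. Let $x$ be uniform on $\{0,1\}^N$, let the label be $0$, and consider the $N$ coordinate classifiers. Their VC dimension is at most $d'$. Their training losses $S_1,\dots,S_N$ are independent $\mathrm{Bin}(n,1/2)$ variables.

Put $\tau=\lfloor\sqrt m/64\rfloor\le\sqrt{n/d'}$. Condition on values of $S_1,\dots,S_N$ for which $E_\tau$ occurs. Relabel the classifiers so that $S_1=S_{(1)}$ and $S_2=S_{(2)}$.

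Fix a fold $A_j$, and let $a_1,a_2$ be the total losses of the first two classifiers on it. Whichever minimizer $g_j$ is selected,
$$\begin{aligned}S(g_j,A_j)&=S(g_j,\mathcal T_n)-\Phi(\mathcal T_n\setminus A_j)\\&\ge S_1-\min(S_1-a_1,\,S_2-a_2)\\&\ge a_1+\max(a_2-a_1,0)-\tau .\end{aligned}\tag{6}$$

Conditionally, $a_1$ and $a_2$ are independent hypergeometric variables with means $mS_1/n\le mS_2/n$. Since $S_1/n\in[0.3,0.5]$ and $m\le n/2$, the variance of $a_1$ is at least $m/10$. Its fourth central moment is at most that of the corresponding binomial variable (Hoeffding, 1963, Theorem 4), and hence at most $m^2/4$.

Denote the centered variables by $\bar a_1,\bar a_2$. With conditional expectations, Jensen's inequality and (3) give
$$\mathbb E\max(a_2-a_1,0)\ge\tfrac12\mathbb E|\bar a_2-\bar a_1|\ge\tfrac12\mathbb E|\bar a_1|\ge\frac{\sqrt m}{32}.$$
Averaging (6) over the folds, we find that on $E_\tau$
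$$\mathbb E[\mathrm{CV}\mid S_1,\dots,S_N]\ge\frac12-3\sqrt{\frac{d'}n}+\frac1{64\sqrt m}\ge\frac12+\frac1{128\sqrt m},$$
where the last step uses $d'\le k/K$. Jensen's inequality and Lemma A.3 now yield
$$\mathbb E\big(\mathrm{CV}-\tfrac12\big)^2\ge\frac{\mathbb P(E_\tau)}{128^2\,m}\ge c\sqrt{\frac{d'}{nm}}\ge c\,\frac{\sqrt{k\min(k,d)}}n .\qquad∎$$
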